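\documentclass[11pt, reqno]{amsart}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\nn}[1]{[\![#1]\!]}

\title{Heat transport by steady states in a weakly-damped stochastic
Rayleigh--B\'enard system}
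\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Rayleigh--B\'enard convection at infinite Prandtl number, in two or
three dimensions, perturbed by a very small additive noise. We prove that the
Nusselt number is at least of order $\Ra^{1/12}$, up to a logarithm of the noise
amplitude. This holds almost surely from every initial condition, and hence for
every invariant probability measure. The amplitude may be smaller than any power
of the Rayleigh number $\Ra$. To our knowledge, this is the first lower bound on
convective heat transport that grows with $\Ra$ and holds from all initial
conditions. No such bound is possible without noise, and we show that it also
fails when the noise misses the long convective modes. The proof rests on the
fact that any flow which carries little heat, steady or not, is strongly unstable.

\medskip
{\noindent \scriptsize \it {\bf Keywords:} Stochastic Partial Differential
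Equations, Rayleigh--B\'enard Convection, Nusselt Number, Invariant Measures,
Small Noise\\
{\bf MSC2020:} 60H15, 76F35, 76E06, 37L40}
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the heat carried by solutions of the stochastic convection
system
\begin{align}
\label{eq:RB}
\begin{split}
 dT + u\cdot\nabla T\,dt &= \kappa\Delta T\,dt + dW,\\
 -\Delta u+\nabla p &= T\hat z,\qquad \nabla\cdot u=0,
\end{split}
\end{align}
in the layer $\OO=(\RR/\Gamma\ZZ)^{d-1}\times(0,1)$, where $d\in\{2,3\}$ and
$\Gamma>0$. Points of $\OO$ are written $(x,z)$, and $\hat z$ is the vertical unit
vector. The temperature $T$ equals $1$ at $z=0$ and $0$ at $z=1$. The velocity
$u=(u_1,\dots,u_d)$ satisfies either no-slip or stress-free conditions on both
walls. These are the Boussinesq equations at infinite Prandtl number, with time
scaled so that the diffusivity is the inverse Rayleigh number, $\kappa=1/\Ra$.
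The noise is
\begin{align}
\label{eq:noise}
 W(t)=\sum_{j\geq1}\sigma_jB_j(t)e_j,\qquad \sigma_j\geq0,\qquad
 \epsilon:=\sum_{j\geq 1}\sigma_j^2<\infty .
\end{align}
Here the $B_j$ are independent standard Brownian motions, and $(e_j)$ is an
orthonormal basis of Dirichlet eigenfunctions of $-\Delta$ with eigenvalues
$\mu_j$. Integrals over $\OO$ are normalized to have total mass one.

The \emph{Nusselt number} is the ratio of the total vertical heat flux to the
conductive flux. For a solution up to time $t$, and for an invariant probability
measure $\pi$, it is given by
\begin{align}
\label{eq:Nu}
 \Nu_t=1+\frac{1}{\kappa t}\int_0^t\!\int_\OO u_dT\,ds,\qquad
 \Nu(\pi)=1+\frac1\kappa\int\Big(\int_\OO u_dT\Big)\,\pi(dT).
\end{align}
We are interested in the regime $\kappa\to0$, where the damping disappears, and
in noise far too weak to transport heat on its own.

\subsection*{Previous Literature}

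Lorenz's model \cite{Lor63} is a three-mode truncation of the Boussinesq
equations. Its $z$-axis consists of motionless, horizontally uniform states.
F\"oldes, Glatt-Holtz and Herzog \cite{FGH21}, motivated by convection at large
Rayleigh number, removed the damping along this axis and asked whether noise can
push solutions away from it. They proved that an invariant probability measure
then exists exactly when the convective variable is forced. Their result has been
extended to other finite-dimensional systems with degenerate damping
\cite{BL24,BBCL24,HM24}. The escape of random dynamics from an unstable invariant
subspace is also the subject of \cite{CZH21,BBPS25,HS26}. These works ask which
steady states exist.

For the convection equations themselves, the central problem is quantitative:
how does $\Nu$ depend on $\Ra$? Malkus \cite{Mal54} and Howard \cite{How66}
argued that a thermal boundary layer breaks up as soon as it is thick enough to
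be unstable, and this leads to the prediction $\Nu\sim\Ra^{1/3}$. Rigorous
\emph{upper} bounds are well developed. At infinite Prandtl number with no-slip
walls, the exponent $1/3$ was reached up to logarithms in
\cite{CD99,DOR06,OS11}; see also \cite{CM20}. For stress-free walls, the exponent
$5/12$ was obtained in \cite{WD12}. Invariant measures of the randomly forced
problem, and upper bounds on their Nusselt numbers, are studied in
\cite{FGRW16,FGR19}.

There is no corresponding theory of \emph{lower} bounds. The conductive state
$T=1-z$, $u=0$ solves the unforced equations at every $\Ra$ and has $\Nu=1$. So
no argument that treats all solutions alike can improve on $\Nu\geq1$. Steady
convective solutions with large $\Nu$ have been computed \cite{WGD22}, but they
give no information about a typical trajectory. It was proposed in
\cite{CGHP14,FGHC16} that a weak noise should remove the influence of unstable
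solutions on bounds for time averages, and this was carried out numerically for
low-dimensional examples. We know of no such result for the convection equations.

\subsection*{Statement of the Main Results}

The question of \cite{FGH21} thus has a quantitative counterpart for the full
system.

\begin{Question}\label{q:main}
Does a very small noise force the heat transport in \eqref{eq:RB} to grow without
bound as $\Ra\to\infty$?
\end{Question}

The answer is yes, with a power law, provided that the noise reaches the
convective modes.

\begin{Theorem}\label{thm:main}
Let $d\in\{2,3\}$, $\Ra\geq10$ and $\epsilon\leq\Ra^{-2}$, and impose either
boundary condition on $u$. Then \eqref{eq:RB} is globally well posed in
$L^2(\OO)$ and has at least one invariant probability measure.
\begin{itemize}
\item[(i)] Suppose that $\delta:=\min\{\sigma_j:\mu_j\leq\Ra\}$ is positive.
Then for every initial condition, almost surely,
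\begin{align}
\label{eq:main}
 \liminf_{t\to\infty}\Nu_t\;\geq\;
 c\,\frac{\Ra^{1/12}}{\big(\log(1/\delta)\big)^{3/4}},
\end{align}
where $c>0$ depends only on $d$ and $\Gamma$. The same bound holds for $\Nu(\pi)$,
for every invariant probability measure $\pi$.
\item[(ii)] Suppose instead that every forced mode has period $\Gamma/m$ in each
horizontal variable, for some integer $m\geq\Gamma\,\Ra^{1/4}$. This includes
horizontally uniform noise. Then there is an invariant probability measure with
$\Nu(\pi)\leq1+\Ra^{-1}$.
\end{itemize}
\end{Theorem}

\begin{Remark}
The noise in part (i) serves only as a seed. If $\sigma_j=\Ra^{-A}/(2j)$ with
$A\geq1$ arbitrary, then \eqref{eq:main} gives
$\Nu\geq c_A\Ra^{1/12}(\log\Ra)^{-3/4}$. If $\sigma_j=\exp(-\Ra^b)/(2j)$ with
$0<b<1/9$ and $\Ra$ is large, we still obtain the power law
$\Nu\geq c\,\Ra^{1/12-3b/4}$.
\end{Remark}

\begin{Remark}
We do not reach the predicted exponent $1/3$, for a reason explained below. The
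bound \eqref{eq:main} also deteriorates, logarithmically, as $\delta\to0$ with
$\Ra$ fixed, so it says nothing about that limit. Finite Prandtl numbers are not
treated.
\end{Remark}

\subsection*{Overview of the Analysis}

It is not enough to show that solutions leave the conductive state. A flow with
moderate heat transport need not be close to that state, and nothing is known
about how it depends on time. We must exclude all such flows at once.

Suppose that $\Nu\approx n$. The balance relations for \eqref{eq:RB} then give,
on average in time,
\begin{align}
\label{eq:heur}
 \|\nabla T\|_{L^2}^2\lesssim n,\qquad \|\nabla u\|_{L^2}^2\lesssim\kappa n.
\end{align}
By the first bound, the unit drop in temperature cannot be confined to boundary
layers much thinner than $1/n$. We deduce that the horizontally averaged profile
has a Rayleigh--Taylor instability with growth rate $\lambda\gtrsim1/n$. By the
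second bound, the flow strains the fluid only at the rate $\sqrt{\kappa n}$. When
this is much smaller than $1/n$, the temperature is almost stratified and almost
frozen while the instability develops. The two rates cross at $n=\Ra^{1/3}$, in
agreement with Malkus and Howard. Our exponent is smaller because we control the
errors uniformly over the layer, using only the integral bounds \eqref{eq:heur}.

The errors in this approximation are small, but they are enormously larger than
the noise. For a single solution they could cancel the effect of the noise on
the unstable mode. We therefore compare \emph{two} solutions whose noise paths
differ by a small push along that mode. If both obey \eqref{eq:heur}, the errors
in the equation for their difference are proportional to the difference itself.
In a suitable norm, the difference then grows like $e^{\lambda t}$, and after a
time of order $n\log(1/\delta)$ this contradicts \eqref{eq:heur}. So the noise
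paths that keep the transport low meet each line in a certain direction in a tiny
set, and they have small Gaussian measure.

The use of a variational growth rate to bound all perturbations, and thereby to
control errors, comes from the theory of nonlinear instability of equilibria
\cite{GS95,HG03}. Logarithmic escape times from unstable equilibria go back to
\cite{Kif81}, and are used for partially damped systems in \cite{BL24,BBCL24}.
In our argument no equilibrium is given, and the unstable direction is read off
from the solution at the start of each time window.

\subsection*{Organization}

Section~\ref{sec:methods} contains two general probabilistic facts.
Section~\ref{sec:balance} treats well-posedness, the balance relations and the
existence of invariant measures. The instability argument and the proof of
Theorem~\ref{thm:main}~(i) occupy Section~\ref{sec:instab}. Part (ii) is proved
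in Section~\ref{sec:sens}.

\section{Methodological Foundations: Escape by Noise}
\label{sec:methods}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
product of $L^2(\OO)$, and $\|\cdot\|_p$ for the $L^p$ norm. Fix $\tau>0$ and
regard $W$ as a random element of $C([0,\tau];L^2)$. Let $H$ be an absolutely
continuous path with $H(0)=0$ that takes values in the span of finitely many
forced modes. Its Cameron--Martin norm is given by
\begin{align*}
 |H|_W^2=\sum_{j:\,\sigma_j>0}\sigma_j^{-2}\int_0^\tau\langle\dot H,e_j\rangle^2\,dt .
\end{align*}
Our first fact says that a set of paths which is thin in one such direction is
unlikely.

\begin{Proposition}\label{prop:gauss}
Suppose that $0<|H|_W<\infty$. Let $E$ be a Borel set of paths such that
$|s|\leq s_0$ whenever $\omega\in E$ and $\omega+sH\in E$. Then
$\PP(W\in E)\leq s_0|H|_W$.
\end{Proposition}

\begin{proof}
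The variable
$\xi=|H|_W^{-1}\sum_{\sigma_j>0}\sigma_j^{-1}\int_0^\tau\langle\dot H,e_j\rangle\,dB_j$
is standard normal, and $\E[\xi W(t)]=H(t)/|H|_W$. Hence the Gaussian process
$W-\xi H/|H|_W$ is independent of $\xi$. Conditionally on this process, the
values of $\xi$ for which $W\in E$ lie in an interval of length at most
$s_0|H|_W$. The density of $\xi$ is bounded by one, and the claim follows.
\end{proof}

The second fact converts an estimate on one time window into a bound on long-time
averages.

\begin{Proposition}\label{prop:window}
Let $X_t$ be a time-homogeneous Markov process with continuous paths in a Polish
space, let $\NN$ be a Borel function with values in $[0,\infty]$, and let
$n,\tau>0$. Suppose that
\begin{align*}
 \PP_X\Big(\int_0^\tau\NN(X_t)\,dt\leq n\tau\Big)\leq\frac12
 \qquad\text{whenever }\NN(X)\leq n .
\end{align*}
Then for every initial condition, almost surely,
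$\liminf_{t\to\infty}t^{-1}\int_0^t\NN(X_s)\,ds\geq n/4$.
\end{Proposition}

\begin{proof}
Let $Y_s$ be the indicator of the event that $\NN(X_s)\leq n$ and
$\int_s^{s+\tau}\NN(X_r)\,dr\leq n\tau$. In the natural filtration, $Y_s$ is
$\mathcal F_{s+\tau}$-measurable and $\E[Y_s\,|\,\mathcal F_s]\leq1/2$. For fixed
$s\in[0,\tau)$, the law of large numbers for bounded martingale differences gives
$\limsup_{J\to\infty}J^{-1}\sum_{j<J}Y_{s+j\tau}\leq1/2$ almost surely.
Integrating in $s$ and using the theorems of Fubini and Fatou, we find that
$\liminf_{t\to\infty}t^{-1}\int_0^t(1-Y_s)\,ds\geq1/2$ almost surely. On the other
hand,
\begin{align*}
 n(1-Y_s)\leq\NN(X_s)+\frac1\tau\int_s^{s+\tau}\NN(X_r)\,dr .
\end{align*}
Therefore $n\int_0^t(1-Y_s)\,ds\leq2\int_0^{t+\tau}\NN(X_s)\,ds$, which completes
the proof.
\end{proof}

\section{Well-Posedness and Balance Relations}
\label{sec:balance}

From now on $\kappa\leq1/10$ and $\epsilon\leq\kappa^2$. Unless stated otherwise,
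positive constants depend only on $d$ and $\Gamma$. We denote the horizontal
average of $f$ by $\bar f(z)$, and put $\tilde f=f-\bar f$. The space $H_0^1$
carries the norm $\|\nabla\cdot\|$, and $H^{-1}$ is its dual.

Let $V$ be the space of divergence-free $H^1$ vector fields $v$ on $\OO$ such that
$v=0$ on the walls (no-slip case), or such that $v_d=0$ on the walls and
$\int_\OO v=0$ (stress-free case). In both cases $v_d\in H_0^1$ and $\bar v_d=0$.
For $f\in H^{-1}$, define $\St f\in V$ by
\begin{align}
\label{eq:stokes}
 \langle\nabla\St f,\nabla w\rangle=\langle f,w_d\rangle
 \qquad\text{for all }w\in V.
\end{align}
The second line of \eqref{eq:RB} reads $u=\St T$. In particular
$\int_\OO u_dT=\|\nabla u\|^2$, so that $\Nu_t\geq1$. We shall use the standard
elliptic and Sobolev estimates
\begin{gather}
\label{eq:elliptic}
 \|\nabla\St f\|\leq\|f\|_{H^{-1}},\qquad \|\St f\|_{H^2}\leq C\|f\|,\\
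\label{eq:sobolev}
 \|v\|_6+\|v\|_{L^\infty_zL^2_x}\leq C\|\nabla v\|,\qquad
 \|v\|_\infty+\|\nabla v\|_3\leq C\|\nabla v\|^{1/2}\|v\|_{H^2}^{1/2}
 \qquad(v\in V).
\end{gather}

Because of the noise, $T$ may leave the interval $[0,1]$. We write
$T=T^\flat+T^\sharp$, where $T^\flat=\min\{\max\{T,0\},1\}$. For $T\in H^1$ with
the prescribed boundary values, we set
\begin{align}
\label{eq:N}
 \NN(T)=\|\nabla T\|^2+\kappa^{-1}\|\nabla\St T\|^2+\kappa^{-1}\|\nabla T^\sharp\|^2 .
\end{align}
For all other $T\in L^2$ we set $\NN(T)=\infty$. Note that $\NN\geq1$. The next
result shows that the heat transport controls $\NN$.

\begin{Proposition}\label{prop:balance}
For each $T_0\in L^2$, system \eqref{eq:RB} has a unique strong solution with
$T-(1-z)\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H_0^1)$. The solutions
form a Feller Markov process, which has an invariant probability measure. Almost
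surely, for all sufficiently large $t$,
\begin{align}
\label{eq:NvsNu}
 \frac1t\int_0^t\NN(T(s))\,ds\leq3\,\Nu_t .
\end{align}
\end{Proposition}

\begin{proof}
Put $\theta=T-(1-z)$. Then $u=\St\theta$ and $d\theta=F(\theta)\,dt+dW$, where
$F(\theta)=\kappa\Delta\theta-u\cdot\nabla\theta+u_d$. Since
$\|\St f\|_\infty\leq C\|f\|$, the map $F:H_0^1\to H^{-1}$ is continuous and
satisfies
\begin{gather*}
 \langle F(\theta_2)-F(\theta_1),\theta_2-\theta_1\rangle
   \leq C(1+\|\nabla\theta_1\|)\|\theta_2-\theta_1\|^2,\\
 \langle F(\theta),\theta\rangle\leq-\kappa\|\nabla\theta\|^2+C\|\theta\|^2,\qquad
 \|F(\theta)\|_{H^{-1}}\leq C\|\nabla\theta\|(1+\|\theta\|).
\end{gather*}
Under these local monotonicity, coercivity and growth conditions, and with
trace-class noise, \cite[Theorem~1.1]{LR10} provides a unique strong solution in
the stated class, with finite second moments. The first inequality and
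Gr\"onwall's lemma give pathwise continuity in $T_0$, and hence the Feller
property. The Markov property follows from uniqueness.

We apply It\^o's formula to $\|\theta\|^2$, and to smooth convex approximations
of $\|T^\sharp\|^2=\int_\OO\operatorname{dist}(T,[0,1])^2$. The transport term
drops out of both, and $T^\sharp$ vanishes on the walls. This gives
\begin{align}
\label{eq:ito1}
 d\|\theta\|^2+2\kappa\|\nabla\theta\|^2dt
  &=(2\|\nabla u\|^2+\epsilon)\,dt+2\langle\theta,dW\rangle,\\
\label{eq:ito2}
 d\|T^\sharp\|^2+2\kappa\|\nabla T^\sharp\|^2dt
  &\leq\epsilon\,dt+2\langle T^\sharp,dW\rangle .
\end{align}
We have $\|\nabla u\|^2\leq C\|T\|^2\leq C(1+\|\nabla T^\sharp\|^2)$. Taking
expectations in \eqref{eq:ito2} and then in \eqref{eq:ito1}, we see that
$t^{-1}\int_0^t\E\|\nabla\theta\|^2ds$ is bounded for $t\geq1$. Since $H_0^1$ is
compactly embedded in $L^2$, the Krylov--Bogoliubov argument yields an invariant
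probability measure.

By Poincar\'e's inequality, the martingales in \eqref{eq:ito1} and
\eqref{eq:ito2} have quadratic variations at most
$C\epsilon\int_0^t\|\nabla\theta\|^2ds$ and
$C\epsilon\int_0^t\|\nabla T^\sharp\|^2ds$. Almost surely, a continuous martingale
$M$ satisfies $M_t=o(t+\langle M\rangle_t)$. Using
$\|\nabla T\|^2=1+\|\nabla\theta\|^2$ and $\epsilon\leq\kappa^2$, we obtain, as
$t\to\infty$,
\begin{align*}
 \frac1t\int_0^t\|\nabla T\|^2ds\leq(1+o(1))\Big(\Nu_t+\frac\kappa2\Big),\qquad
 \frac1{\kappa t}\int_0^t\|\nabla T^\sharp\|^2ds\leq\frac12+o(1).
\end{align*}
The time average of the middle term in \eqref{eq:N} is $\Nu_t-1$. Adding the three
contributions gives \eqref{eq:NvsNu}.
\end{proof}

\section{Instability of Flows with Little Heat Transport}
\label{sec:instab}

Throughout this section we assume that $\delta>0$. Since $\mu_j=\pi^2<\Ra$ for the
lowest mode, we have $\delta\leq\sqrt\epsilon\leq\kappa$. The main step towards
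Theorem~\ref{thm:main}~(i) is the following estimate on a single time window.

\begin{Proposition}\label{prop:escape}
There are constants $\gamma\in(0,1)$ and $C_1\geq1$ with the following property.
Let $\Lambda=C_1\log(1/\delta)$, and suppose that
\begin{align}
\label{eq:param}
 1\leq n\leq\gamma\,\kappa^{-1/12}\Lambda^{-3/4},\qquad \tau=n\Lambda .
\end{align}
If $\NN(T_0)\leq n$, then
$\PP_{T_0}\big(\int_0^\tau\NN(T(t))\,dt\leq n\tau\big)\leq1/2$.
\end{Proposition}

In Sections~\ref{sec:profile}--\ref{sec:separate} the argument is deterministic.
We fix any $\Lambda\geq1$, numbers $n$ and $\tau$ satisfying \eqref{eq:param}, and
an initial condition with $\NN(T_0)\leq n$. The constant $\gamma$ will be taken
small, and the constants $C$ do not depend on it. By \eqref{eq:param} we have
$\kappa\leq\gamma^{12}$, so $\kappa$ is as small as we wish. Substituting
\eqref{eq:param} also gives
\begin{align}
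\label{eq:small}
 \tau\big(\kappa^{1/8}n^{1/2}+\kappa^{1/9}n^{1/3}+\kappa^{1/4}n^{3/4}\tau^{1/2}\big)
 =\kappa^{1/8}n^{3/2}\Lambda+\kappa^{1/9}n^{4/3}\Lambda+\kappa^{1/4}n^{9/4}\Lambda^{3/2}
 \leq3\gamma .
\end{align}

\begin{Definition}
Let $\omega\in C([0,\tau];L^2)$. Let $T$ be a solution of \eqref{eq:RB} on
$[0,\tau]$, in the class of Proposition~\ref{prop:balance}, with $T(0)=T_0$ and
with $W$ replaced by $\omega$. We call $T$ \textbf{quiet} if
\begin{align*}
 \int_0^\tau\NN(T(t))\,dt\leq n\tau
 \qquad\text{and}\qquad
 \sup_{t\leq\tau}\|\omega(t)\|\leq\sqrt\kappa\,\tau .
\end{align*}
\end{Definition}

\subsection{The Mean Profile is Unstable}
\label{sec:profile}

Let $g=\bar T_0$. Then $g(0)=1$, $g(1)=0$ and $\|g'\|^2\leq n$. If we linearize
\eqref{eq:RB} about $g$ and neglect diffusion, a temperature perturbation
$\vartheta$ obeys $\partial_t\vartheta=-g'(\St\vartheta)_d$. This evolution is
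self-adjoint for the seminorm $\|\nabla\St\vartheta\|$. Its quadratic form and
largest growth rate are
\begin{align}
\label{eq:lambda}
 \QQ(v,w)=-\int_\OO g'\,v_dw_d,\qquad
 \lambda=\sup\big\{\QQ(v,v):v\in V,\ \|\nabla v\|\leq1\big\}.
\end{align}

\begin{Lemma}\label{lem:profile}
We have $c_0/n\leq\lambda\leq C\sqrt n$ for a constant $c_0>0$. Moreover, there is
$\Theta\in L^2$ with $\|\Theta\|\leq Cn^{3/2}$ such that $\phi=\St\Theta$ satisfies
\begin{align}
\label{eq:eigen}
 \|\nabla\phi\|=1,\qquad
 \QQ(\phi,w)=\lambda\langle\nabla\phi,\nabla w\rangle\quad\text{for all }w\in V.
\end{align}
\end{Lemma}

\begin{proof}
The upper bound follows from \eqref{eq:sobolev}, because
$|\QQ(v,v)|\leq\|g'\|_1\|v\|^2_{L^\infty_zL^2_x}$.

For the lower bound, we test \eqref{eq:lambda} with convection rolls at every
dyadic distance from the walls. Choose $\varphi\in C_c^\infty(-1,1)$ with
$\sum_{j\in\ZZ}\varphi(\cdot-j)^2=1$, and set
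\begin{align*}
 \varphi_j(z)=\varphi\Big(\log_2\frac z{1-z}-j\Big).
\end{align*}
Then $\sum_j\varphi_j^2=1$ on $(0,1)$. Each $\varphi_j$ is supported in an interval
of length at most $C2^{-|j|}$, and its $i$-th derivative is bounded by
$C2^{i|j|}$ for $i\leq2$. With $k=2\pi\,2^{|j|}/\Gamma$, let $v\in V$ be the field
whose only nonzero components are
\begin{align*}
 v_1=-k^{-1}\varphi_j'(z)\sin(kx_1),\qquad v_d=\varphi_j(z)\cos(kx_1).
\end{align*}
Then $\|\nabla v\|^2\leq C2^{|j|}$, so that
$-\int_0^1g'\varphi_j^2\,dz=2\QQ(v,v)\leq C\lambda2^{|j|}$. Summing over
$|j|\leq J$, and applying the Cauchy--Schwarz inequality to the remaining terms,
we get
\begin{align*}
 1=-\int_0^1g'\,dz\leq C\lambda2^J+C\sqrt{n2^{-J}} .
\end{align*}
Taking $2^J$ comparable to a large multiple of $n$ gives $\lambda\geq c_0/n$.

The space $V$ is compactly embedded in $C([0,1];L^2_x)$, so $\QQ$ is weakly
continuous on the unit ball of $V$. Since $\lambda>0$, the supremum in
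\eqref{eq:lambda} is attained at some $\phi$ with $\|\nabla\phi\|=1$, and
\eqref{eq:eigen} is its Euler--Lagrange equation. Comparison with
\eqref{eq:stokes} shows that $\phi=\St\Theta$ for $\Theta=-\lambda^{-1}g'\phi_d$.
Finally,
$\|\Theta\|\leq\lambda^{-1}\|g'\|\|\phi\|_{L^\infty_zL^2_x}\leq Cn^{3/2}$.
\end{proof}

\subsection{Quiet Solutions are Almost Stratified}

Next we show that the temperature of a quiet solution stays close to $g$ for the
whole time window.

\begin{Lemma}\label{lem:strat}
If $T$ is quiet, then
$\displaystyle\int_0^\tau\big(\|\tilde T\|_3+\|\bar T-g\|\big)\,dt\leq C\gamma$.
\end{Lemma}

\begin{proof}
\textbf{Step 1.} We claim that, at any time when $\NN=\NN(T)$ is finite,
\begin{align}
\label{eq:Ttilde2}
 \|\tilde T\|\leq C\kappa^{1/6}\NN^{1/2}.
\end{align}
Let $\ell=\kappa^{1/6}$. Multiply $\tilde T$ by a standard cutoff in $z$ that
vanishes within distance $2\ell$ of the walls and equals one at distance at least
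$3\ell$. Then mollify at scale $\ell$, and call the result $\psi$. It is smooth,
it vanishes near the walls, and $\bar\psi=0$. Since $\tilde T\in H_0^1$,
\begin{align*}
 \|\tilde T-\psi\|\leq C\ell\|\nabla T\|,\qquad
 \|\psi\|_{H^2}\leq C\ell^{-2}\|\tilde T\| .
\end{align*}
The field $w=(-\nabla_x\Delta_x^{-1}\partial_z\psi,\psi)$ lies in $V$, and
$\|\nabla w\|\leq C\|\psi\|_{H^2}$. By \eqref{eq:stokes},
$\langle\tilde T,\psi\rangle=\langle T,w_d\rangle=\langle\nabla u,\nabla w\rangle$.
Therefore
\begin{align*}
 \|\tilde T\|^2=\langle\tilde T,\tilde T-\psi\rangle+\langle\nabla u,\nabla w\rangle
 \leq C\|\tilde T\|\big(\ell\|\nabla T\|+\ell^{-2}\|\nabla u\|\big).
\end{align*}
As $\|\nabla T\|\leq\NN^{1/2}$ and $\|\nabla u\|\leq(\kappa\NN)^{1/2}$, this proves
\eqref{eq:Ttilde2}.

\medskip
\textbf{Step 2.} Write $\tilde T=f^\flat+f^\sharp$, where
$f^\flat=T^\flat-\overline{T^\flat}$ and $f^\sharp=T^\sharp-\overline{T^\sharp}$.
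Then $|f^\flat|\leq1$, and Sobolev's inequality gives
$\|f^\sharp\|\leq\|f^\sharp\|_3\leq C\|\nabla T^\sharp\|\leq C(\kappa\NN)^{1/2}$.
Together with \eqref{eq:Ttilde2}, this yields
\begin{align*}
 \|\tilde T\|_3\leq\|f^\flat\|^{2/3}+\|f^\sharp\|_3
 \leq C\big(\kappa^{1/9}\NN^{1/3}+\kappa^{1/2}\NN^{1/2}\big).
\end{align*}
By Jensen's inequality and $n\leq\kappa^{-1/12}$, we conclude that
$\int_0^\tau\|\tilde T\|_3\,dt\leq C\tau\kappa^{1/9}n^{1/3}$.

\medskip
\textbf{Step 3.} The horizontal average of \eqref{eq:RB} is
\begin{align*}
 \bar T(t)-g=\int_0^t\partial_z\big(\kappa\,\partial_z\bar T-\overline{u_d\tilde T}\big)\,ds
 +\bar\omega(t).
\end{align*}
We have $\kappa\|\partial_z\bar T\|\leq\kappa\NN$ and
\begin{align*}
 \big\|\overline{u_d\tilde T}\big\|\leq\|u\|_{L^\infty_zL^2_x}\|\tilde T\|
 \leq C\|\nabla u\|\|\nabla T\|\leq C\sqrt\kappa\,\NN .
\end{align*}
Since $T$ is quiet, $\|\bar T(t)-g\|_{H^{-1}}\leq C\sqrt\kappa\,n\tau$ for all
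$t\leq\tau$. For almost every $t$, the function $\bar T-g$ belongs to $H_0^1$ and
has norm at most $\NN^{1/2}+n^{1/2}$ there. Interpolation and Jensen's inequality
give
\begin{align*}
 \int_0^\tau\|\bar T-g\|\,dt
 \leq C\int_0^\tau(\sqrt\kappa\,n\tau)^{1/2}(\NN^{1/2}+n^{1/2})^{1/2}\,dt
 \leq C\tau\,\kappa^{1/4}n^{3/4}\tau^{1/2}.
\end{align*}
The lemma now follows from \eqref{eq:small}.
\end{proof}

\subsection{Separation of Two Quiet Solutions}
\label{sec:separate}

The sharp growth rate $\lambda$ is visible only in the seminorm
$\|\nabla\St\vartheta\|$, whereas transport and diffusion are harmless in $L^2$.
We combine the two in the Hilbert norm
\begin{align*}
 \nn{f}^2=\|\nabla\St f\|^2+\kappa^{1/2}\|f\|^2 .
\end{align*}
By \eqref{eq:elliptic} and \eqref{eq:sobolev}, the field $w=\St f$ satisfies
\begin{align}
\label{eq:norms}
 \|\nabla w\|\leq\nn f,\qquad
 \|w\|_\infty+\|\nabla w\|_3\leq C\kappa^{-1/8}\nn f,\qquad
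 \|f\|+\|w\|_{H^2}\leq C\kappa^{-1/4}\nn f .
\end{align}

We now choose the push along the unstable mode. Let $P$ be the orthogonal
projection onto the span of those $e_j$ with $\mu_j\leq\kappa^{-1}$. Then
$\|(1-P)\Theta\|_{H^{-1}}\leq\kappa^{1/2}\|\Theta\|$. By Lemma~\ref{lem:profile} and
\eqref{eq:param}, $\kappa^{1/4}\|\Theta\|\leq C\kappa^{1/8}\leq1/2$ when $\gamma$ is
small. Since $\langle\Theta,\phi_d\rangle=\|\nabla\phi\|^2=1$, it follows that
\begin{align}
\label{eq:seed}
 \nn\Theta\leq2,\qquad\nn{P\Theta}\leq2,\qquad
 b:=\langle P\Theta,\phi_d\rangle\geq\tfrac12 .
\end{align}
Define
\begin{align*}
 h(t)=\kappa^{-1}e^{\lambda t}\,\mathbf 1_{[0,\kappa]}(t),\qquad
 H(t)=\Big(\int_0^th(t')\,dt'\Big)P\Theta .
\end{align*}
Then $\int_0^\kappa e^{-\lambda t}h\,dt=1$. Also $\lambda\kappa\leq C$,
$n^3\leq\kappa^{-1}$ and $\delta\leq\kappa$, so that
\begin{align}
\label{eq:CM}
 0<|H|_W^2\leq C\kappa^{-1}\delta^{-2}\|\Theta\|^2\leq C\delta^{-4}.
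\end{align}
The path $H$ depends on $T_0$, but not on the noise.

\begin{Lemma}\label{lem:separate}
Let $\gamma$ be sufficiently small. If $T^1$ and $T^2$ are quiet solutions driven
by $\omega$ and $\omega+sH$ respectively, then $|s|\leq12\,e^{-c_0\Lambda/2}$.
\end{Lemma}

\begin{proof}
Write $u^i=\St T^i$ and $\NN_i=\NN(T^i)$, and put $\vartheta=T^2-T^1$ and
$v=\St\vartheta$. Then $\vartheta(0)=0$ and
\begin{align}
\label{eq:diff}
 \partial_t\vartheta+u^2\cdot\nabla\vartheta+v\cdot\nabla T^1
 =\kappa\Delta\vartheta+s\,h(t)P\Theta .
\end{align}
We have $\vartheta\in L^2(0,\tau;H_0^1)$ and
$\partial_t\vartheta\in L^2(0,\tau;H^{-1})$, which justifies the energy identities
below.

\medskip
\textbf{Step 1. The errors.} Let $f\in L^2$ and $w=\St f$. Testing
\eqref{eq:diff} with $w_d$ and integrating by parts, we get
\begin{align}
\label{eq:tested}
 \langle\partial_t\vartheta,w_d\rangle
 =\QQ(v,w)+\Rem(w)+s\,h\langle P\Theta,w_d\rangle,
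\end{align}
where
\begin{align*}
 \Rem(w)=\int_\OO\vartheta\,u^2\cdot\nabla w_d
 +\int_\OO\tilde T^1\,v\cdot\nabla w_d
 +\int_\OO(\bar T^1-g)\,v\cdot\nabla w_d
 +\kappa\int_\OO\vartheta\,\Delta w_d .
\end{align*}
H\"older's inequality, \eqref{eq:sobolev} and \eqref{eq:norms} bound these four
terms, in order, by
\begin{align*}
 \|\vartheta\|\|u^2\|_6\|\nabla w\|_3
   &\leq C\kappa^{-1/4}(\kappa\NN_2)^{1/2}\kappa^{-1/8}\nn\vartheta\nn f
   =C\kappa^{1/8}\NN_2^{1/2}\nn\vartheta\nn f,\\
 \|\tilde T^1\|_3\|v\|_6\|\nabla w\|&\leq C\|\tilde T^1\|_3\nn\vartheta\nn f,\\
 \|\bar T^1-g\|\|v\|_{L^\infty_zL^2_x}\|\nabla w\|
   &\leq C\|\bar T^1-g\|\nn\vartheta\nn f,\\
 C\kappa\|\vartheta\|\|w\|_{H^2}&\leq C\kappa^{1/2}\nn\vartheta\nn f .
\end{align*}
When we test \eqref{eq:diff} with $\kappa^{1/2}\vartheta$ instead, the transport
term vanishes and the diffusion term has a good sign. The term containing $T^1$
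is at most
\begin{align}
\label{eq:strong}
 \kappa^{1/2}\|\vartheta\|\|v\|_\infty\|\nabla T^1\|
 \leq C\kappa^{1/8}\NN_1^{1/2}\nn\vartheta^2 .
\end{align}
Accordingly, we set
\begin{align*}
 r(t)=C\big(\kappa^{1/8}(\NN_1+\NN_2)^{1/2}+\|\tilde T^1\|_3+\|\bar T^1-g\|\big).
\end{align*}
Here $C$ is so large that $|\Rem(w)|\leq\frac r2\nn\vartheta\nn f$, and that the
right side of \eqref{eq:strong} is at most $\frac r2\nn\vartheta^2$. By
Lemma~\ref{lem:strat}, Jensen's inequality and \eqref{eq:small}, we may fix
$\gamma$ so small that
\begin{align}
\label{eq:r}
 \int_0^\tau r\,dt\leq C\gamma\leq\frac1{32}.
\end{align}

\medskip
\textbf{Step 2. The difference grows no faster than $e^{\lambda t}$.} By
\eqref{eq:stokes},
$\frac12\frac d{dt}\|\nabla v\|^2=\langle\partial_t\vartheta,v_d\rangle$. We use
\eqref{eq:tested} with $w=v$, together with $\QQ(v,v)\leq\lambda\nn\vartheta^2$, and
add the $L^2$ estimate. The two forcing terms add up to $s\,h$ times the inner
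product of $P\Theta$ and $\vartheta$ associated with $\nn\cdot$. By
\eqref{eq:seed},
\begin{align*}
 \frac12\frac d{dt}\nn\vartheta^2\leq(\lambda+r)\nn\vartheta^2+2|s|\,h\,\nn\vartheta .
\end{align*}
Gr\"onwall's lemma and \eqref{eq:r} give
\begin{align}
\label{eq:upper}
 \nn{\vartheta(t)}\leq4|s|e^{\lambda t},\qquad0\leq t\leq\tau .
\end{align}

\medskip
\textbf{Step 3. Its unstable component does grow at this rate.} Let
$a(t)=\langle\vartheta,\phi_d\rangle=\langle\nabla v,\nabla\phi\rangle$. By
\eqref{eq:tested} with $w=\phi$, and by \eqref{eq:eigen},
\begin{align*}
 \dot a=\lambda a+\Rem(\phi)+s\,h\,b,\qquad a(0)=0 .
\end{align*}
From \eqref{eq:seed} and \eqref{eq:upper} we have
$|\Rem(\phi)|\leq r\nn\vartheta\leq4|s|\,r\,e^{\lambda t}$. Hence, for
$\kappa\leq t\leq\tau$,
\begin{align*}
 |e^{-\lambda t}a(t)-sb|\leq4|s|\int_0^\tau r\,dt\leq\frac{|s|}4,
 \qquad\text{and so}\qquad
 \|\nabla v(t)\|\geq|a(t)|\geq\frac{|s|}4e^{\lambda t}.
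\end{align*}
On the other hand, $\|\nabla v\|^2\leq2\kappa(\NN_1+\NN_2)$, and both solutions are
quiet. Since $\kappa\leq\tau/2$, we obtain
\begin{align*}
 \frac\tau2\cdot\frac{s^2}{16}\,e^{\lambda\tau}
 \leq\int_{\tau/2}^\tau\|\nabla v\|^2dt\leq4\kappa n\tau\leq4\tau .
\end{align*}
By Lemma~\ref{lem:profile}, $\lambda\tau\geq c_0\Lambda$, and the lemma follows.
\end{proof}

\subsection{The Lower Bound}

It remains to combine Lemma~\ref{lem:separate} with the results of
Section~\ref{sec:methods}.

\begin{proof}[Proof of Proposition~\ref{prop:escape}]
Take $\gamma$ as in Lemma~\ref{lem:separate}. The strong solution starting from
$T_0$ is a Borel function of the noise path. Because the noise is additive, it
satisfies the equation pathwise on a Borel set of paths of full measure. Let $E$
consist of the paths in this set for which the solution is quiet. By
Lemma~\ref{lem:separate}, Proposition~\ref{prop:gauss} and \eqref{eq:CM},
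\begin{align*}
 \PP(W\in E)\leq Ce^{-c_0\Lambda/2}\delta^{-2}=C\delta^{\,c_0C_1/2-2}.
\end{align*}
Since $\delta\leq1/10$, this is at most $1/4$ if $C_1$ is large enough. Moreover
$\tau\geq1$, so Doob's inequality gives
\begin{align*}
 \PP\Big(\sup_{t\leq\tau}\|W(t)\|>\sqrt\kappa\,\tau\Big)
 \leq\frac{\epsilon\tau}{\kappa\tau^2}\leq\kappa\leq\frac14 .
\end{align*}
Up to a null set, the event $\int_0^\tau\NN\,dt\leq n\tau$ is contained in the union
of these two events.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
Let $\Lambda=C_1\log(1/\delta)$ and $n=\gamma\kappa^{-1/12}\Lambda^{-3/4}$. If $n<1$,
then $\Nu_t\geq1>n$ for all $t$. If $n\geq1$, then Propositions~\ref{prop:escape}
and~\ref{prop:window} show that, almost surely,
\begin{align*}
 \liminf_{t\to\infty}\frac1t\int_0^t\NN(T(s))\,ds\geq\frac n4 .
\end{align*}
By \eqref{eq:NvsNu}, in both cases $\liminf_{t\to\infty}\Nu_t\geq n/12$ almost
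surely. This is \eqref{eq:main}.

Finally, let $\pi$ be an invariant probability measure, and start the solution
from $\pi$. Then $\Nu(\pi)=\E\,\Nu_t$ for every $t>0$, and Fatou's lemma gives
$\Nu(\pi)\geq n/12$.
\end{proof}

\section{Sensitivity with Respect to the Forced Modes}
\label{sec:sens}

If the noise has a short horizontal period, it leaves invariant a subspace in
which diffusion suppresses every convective mode. This subspace contains the
horizontally uniform states, and it plays the role that the $z$-axis plays in
\cite{FGH21}.

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
Start from $T_0=1-z$. By uniqueness and translation invariance, $\theta=T-(1-z)$
and $u$ have period $\Gamma/m$ in each horizontal variable for all time. Both
$\tilde\theta$ and $u_d$ have zero horizontal average, so Poincar\'e's inequality
in $x$ gives
\begin{align*}
 \|\nabla u\|^2=\langle\tilde\theta,u_d\rangle
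 \leq\Big(\frac\Gamma{2\pi m}\Big)^2\|\nabla\theta\|\|\nabla u\|
 \leq\frac{\sqrt\kappa}{4\pi^2}\|\nabla\theta\|\|\nabla u\| .
\end{align*}
In particular $2\|\nabla u\|^2\leq\kappa\|\nabla\theta\|^2$. Inserting this into
\eqref{eq:ito1} and taking expectations, we obtain
\begin{align*}
 \frac1t\int_0^t\E\|\nabla u\|^2ds\leq\frac\epsilon2\leq\frac{\kappa^2}2 .
\end{align*}
Let $\pi$ be a limit point of the time-averaged laws of this solution. It exists
and is invariant, by the proof of Proposition~\ref{prop:balance}. The function
$T\mapsto\|\nabla\St T\|^2$ is nonnegative and continuous on $L^2$, so its integral
against $\pi$ is at most $\kappa^2/2$. Hence $\Nu(\pi)\leq1+\kappa/2$.
\end{proof}

\begin{footnotesize}

\end{footnotesize}

\end{document}
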